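# Maslov indices of repeated orbits under arbitrary boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known formulas for the Maslov index of the $n$-th repetition of a periodic orbit are tied to special boundary conditions. We remove this restriction, in any dimension and for any monodromy matrix. For generic boundary conditions the index is a linear function of $n$ plus a sum of sawtooth functions of the eigenphases of a unitary matrix. This formula counts conjugate points and contains Sugita's formula as a special case. For arbitrary boundary conditions we characterize exactly the sequences that occur as indices. We show that they obey a quasi-periodic law outside a set of density zero, and that this set can be infinite.

PACS numbers: 05.45.Mt, 03.65.Sq

The phase with which a repeated orbit enters the trace formula [1] is by now well understood. Robbins [2] showed that $\mu_n=n\mu_1$ for hyperbolic orbits. Sugita [3] found
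$$\mu_n=\sum_{j=1}^{p}\Big(1+2\Big\lfloor\frac{n\alpha_j}{2\pi}\Big\rfloor\Big)+nq+2nk,\tag{1}$$
where the $\alpha_j$ are the stability angles, $q$ counts inverse hyperbolic pairs and $k$ is a winding number. Long [4], extending work of Bott [5], treated every monodromy matrix $M$, under periodic and quasi-periodic boundary conditions.

The propagator, closed-orbit theory and the count of conjugate points involve the same flow under other boundary conditions, and here much less is known. There are formulas for reversible orbits when the condition is adapted to the symmetry [6–8]. In general the index differs from $\mu_n$ by a Hörmander index, the signature of a matrix built from $M^n$ [9–11], and this yields inequalities [12,13]. To our knowledge its dependence on $n$ has not been determined beyond one degree of freedom.

In this letter we determine that dependence. The main idea is to let the non-compact part of the flow run to infinite time before the rotation is applied. The boundary condition then acts as a scattering matrix between the elliptic modes.

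Some notation is needed for the statements. Phase space is $\mathbb C^d$ (momentum $+\,i\,$position), with $\omega(x,y)=\operatorname{Im}(\bar x\cdot y)$. The linearized flow is a continuous curve $V(t)$ of real symplectic matrices with $V(0)=1$ and $V(t+1)=V(t)M$. A boundary condition is a Lagrangian subspace $\Lambda$ of $\mathbb C^d\oplus\mathbb C^d$ for the form $\Omega=(-\omega)\oplus\omega$. We write $\nu_n\in\frac12\mathbb Z$ for the Robbin–Salamon index [10] of the graph $\operatorname{Gr}V(t)$, $0\le t\le n$, relative to $\Lambda$.

The diagonal $\Lambda=\Delta$ gives $\nu_n=\mu_n$, and $\bar\mu=\lim\mu_n/n$ is the mean index. For $\Lambda=\mathbb R^d\times\mathbb R^d$ and positive kinetic energy, $\nu_n-d/2$ is the number of conjugate points in $(0,n]$, with half weight at $t=n$. For real $x,\varphi$ and a unitary matrix $U$ with eigenvalues $e^{i\varphi_j}$, put
$$\langle x\rangle=\tfrac12\big(\lfloor x\rfloor+\lceil x\rceil\big),\qquad \sigma(\varphi)=\Big\langle\frac{\varphi}{2\pi}\Big\rangle-\frac{\varphi}{2\pi},\qquad \eta(U)=\sum_j\sigma(\varphi_j).$$

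Let $M=M_ee^X$ be the Jordan decomposition in the symplectic group. Here $M_e$ is diagonalizable with unimodular eigenvalues, $X$ has real eigenvalues, and the two commute. As $t\to\infty$, $\operatorname{Gr}e^{tX}$ tends to a Lagrangian subspace $R$, as shown below. Set
$$K_1=\{x:(x,0)\in R\},\qquad K_2=\{y:(0,y)\in R\},\qquad K=K_1\times K_2 .$$
Then $R$ induces a symplectic isomorphism $K_1^\perp/K_1\to K_2^\perp/K_2$ that commutes with $M_e$. Use it to identify both quotients with $\mathbb C^p$, in coordinates where $M_e$ acts as $D=\operatorname{diag}(e^{i\alpha_j})$ with $0<\alpha_j\le2\pi$.

We call $M$ *regular* if it has no non-trivial Jordan block on the unit circle. In that case $K_1,K_2$ are the stable and unstable subspaces, and the $\alpha_j$ are the stability angles. Let $\delta_n=e^{-bn}$, with a suitable $b>0$, if $M$ is regular, and let $\delta_n=1/n$ otherwise.

The image $\Lambda_0$ of $\Lambda\cap K^\perp$ in $K^\perp/K=\mathbb C^p\oplus\mathbb C^p$ is Lagrangian. There is therefore a unique unitary matrix $S$ of size $2p$ with
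$$S(\bar x,y)=(\bar y,x)\quad\text{for all }(x,y)\in\Lambda_0.\tag{2}$$
Put $Z=D\oplus D$. The results are as follows.

**Theorem 1.** *Let $\Lambda\cap K=0$. There are constants $\kappa\in\frac12\mathbb Z$ and $C$ such that*
$$\nu_n=n\bar\mu+\kappa+\eta(Z^nS)-\eta(S)\tag{3}$$
*whenever $|\det(1-Z^nS)|>C\delta_n$. If $X=0$, then (3) holds for all $n$.*

*For any $M$, almost every $\Lambda$ satisfies $\Lambda\cap K=0$. For almost every $\Lambda$, (3) fails for only finitely many $n$ if $M$ is regular, and for $O(\log^2N)$ values $n\le N$ otherwise.*

For regular $M$ and $\Lambda=\Delta$ one has $S=1$ and $\kappa=0$, and (3) becomes (1). For $\Lambda=L_0\times L_1$, which includes the count of conjugate points,
$$\eta(Z^nS)=\eta\big(D^nW_1^{-1}D^nW_0\big),\tag{4}$$
where $\{x=W_0\bar x\}$ and $\{y=W_1\bar y\}$ are the reductions of $L_0$ and $L_1$ to $\mathbb C^p$.

The matrix $S$ cannot in general be avoided. Say that $\nu_n$ has an *integer-part formula* if, outside a set of density zero, it equals a finite sum $\sum b_i\lfloor nx_i+y_i\rfloor$ plus a periodic sequence. Formula (1) and Long's formulas are of this kind.

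**Theorem 2.** *Let $\Lambda\cap K=0$, and let $\pi,\alpha_1,\dots,\alpha_p$ be rationally independent. Then (3) holds outside a set of density zero, and $\nu_n-n\bar\mu$ has mean value $\kappa-\eta(S)$. An integer-part formula exists if and only if*
$$P(z)=\det\big(1-\operatorname{diag}(z,z)\,S\big),\qquad z\in\mathbb C^p,$$
*is a product of binomials $1-cz^{\mathbf a}$. Already for $d=2$ this can fail for the number of conjugate points.*

The last two results make no assumption on $\Lambda$. An *exponential polynomial* is a real sequence $\sum_iP_i(n)\lambda_i^n$ with polynomials $P_i$ and non-zero $\lambda_i\in\mathbb C$.

**Theorem 3.** *A sequence $(\nu_n)_{n\ge1}$ is the index sequence of some flow and some boundary condition if and only if*
$$\nu_n=\lfloor n\bar\mu\rfloor+\tfrac12\sum_{j=1}^r\operatorname{sgn}u_j(n)\qquad(n\ge1)\tag{5}$$
*for a real number $\bar\mu$ and exponential polynomials $u_j$.*

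*Moreover, let $u$ be an integer-valued exponential polynomial. There is a positive definite periodic quadratic Hamiltonian with rational monodromy whose number of conjugate points in $(0,n)$ is $c_1n+c_2+\mathbf 1_{u(n)>0}$ for all $n\ge1$, with constants $c_1,c_2$.*

Thus asking whether conjugate points grow exactly linearly contains the positivity problem for linear recurrences [14].

**Theorem 4.** *Let $e^{\pm i\theta_1},\dots,e^{\pm i\theta_d}$ be the eigenvalues of $M_e$. For every $\Lambda$ there are real trigonometric polynomials $f_j$ such that*
$$\nu_n=\lfloor n\bar\mu\rfloor+\tfrac12\sum_j\operatorname{sgn}f_j(n\theta_1,\dots,n\theta_d)\tag{6}$$
*outside a set of upper Banach density zero. This set is finite if $M$ is diagonalizable and $M,\Lambda$ are defined over the algebraic numbers. For some diagonalizable $M$ and some $\Lambda$ it is infinite for every choice of the $f_j$.*

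Unlike (1), formula (6) involves the angles of the loxodromic eigenvalues, and an example below shows that they are needed.

The proofs take three steps:

1. a deformation of the curve $\operatorname{Gr}V(t)$, which gives Theorem 1;
2. Fourier analysis of (3), which gives Theorem 2;
3. a reduction of signatures to signs, which gives Theorems 3 and 4.

We use the following properties of the index $[\gamma:\Lambda]$ of a Lagrangian path $\gamma$, all from [10].

- (a) It is invariant under homotopies with fixed ends, and additive under catenation and direct sums.
- (b) It is unchanged if a path of symplectic maps preserving $\Lambda$ is applied to $\gamma$, or if one symplectic map is applied to both.
- (c) It vanishes if $\dim(\gamma(t)\cap\Lambda)$ is constant.
- (d) For graphs of symmetric matrices $A(t)$ and $A'$, it is half the change of the signature of $A(t)-A'$.
- (e) If the crossing forms $\Omega(v,\dot v)$ on $\gamma(t)\cap\Lambda$ are non-degenerate, it is the sum of their signatures, with half weight at the ends.
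- (f) For $\Lambda=L_0\times L_1$, $\nu_n$ is the index of $V(t)L_0$ relative to $L_1$.

Each Lagrangian $L\subset\mathbb C^l$ is $\{v=W(L)\bar v\}$ for a unique symmetric unitary matrix $W(L)$. We bring $\Omega$ to standard form by $(x,y)\mapsto(\bar x,y)$. The index counts the eigenvalues of $U(t)=W(\gamma(t))W(\Lambda)^{-1}$ that pass through 1 [15]. With half weights at the ends this reads
$$[\gamma:\Lambda]=\frac1{2\pi}\Big[\arg\det U(t)\Big]_0^1+\eta(U(1))-\eta(U(0)).\tag{7}$$

Let $\tau(L_1,L_2,L_3)$ be the signature of $\Omega(v_1,v_2)+\Omega(v_2,v_3)+\Omega(v_3,v_1)$ on $L_1\oplus L_2\oplus L_3$. It vanishes when two of its arguments coincide. Hörmander's formula [9,11] states that
$$[\gamma:\Lambda']-[\gamma:\Lambda]=\tfrac12\tau(\Lambda,\Lambda',\gamma(1))-\tfrac12\tau(\Lambda,\Lambda',\gamma(0)).\tag{8}$$
To check the sign, subdivide $\gamma$ so that all subspaces are graphs. For graphs of $A_1,A_2,A_3$, the variables $v_1+v_2-v_3$ and their cyclic shifts split the form, so
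$$\tau=\operatorname{sign}(A_2-A_1)+\operatorname{sign}(A_3-A_2)+\operatorname{sign}(A_1-A_3).$$
Now apply (d). In particular, (8) shows that $\nu_n-\mu_n$ is bounded.

**The first step** is the deformation. The Plücker vector of $\operatorname{Gr}e^{tX}$ is a finite sum of terms $t^je^{\beta t}w_{j,\beta}$ with $\beta$ real. Dividing by the leading term shows that $R$ exists and is approached at rate $O(1/t)$.

If $M$ is regular, $X$ vanishes on the centre subspace. With $\Delta_c$ the diagonal of that subspace,
$$\operatorname{Gr}e^{tX}=\Delta_c\oplus\{(x+e^{-tX}y,\ e^{tX}x+y):x\text{ stable},\ y\text{ unstable}\},\tag{9}$$
so the convergence is exponential.

Put $E(s)=V(s)e^{-sX}$, so that $E(s+1)=E(s)M_e$. The family
$$\Gamma(s,t)=(1\oplus E(s))\operatorname{Gr}e^{tX}$$
is continuous on $[0,n]\times[0,\infty]$, and $\Gamma(s,s)=\operatorname{Gr}V(s)$. Deform the diagonal onto three sides:

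- $s=0$, with $t$ from $0$ to $\infty$;
- $t=\infty$, with $s$ from $0$ to $n$;
- $s=n$, with $t$ from $\infty$ back to $n$.

Writing $\rho(s)=\Gamma(s,\infty)$, we obtain
$$\nu_n=\kappa+[\rho|_{[0,n]}:\Lambda]+\varepsilon_n,\tag{10}$$
where the first term does not depend on $n$.

For the middle term, let $\rho'(s)$ be the Lagrangian that contains $K$ and reduces to $\operatorname{Gr}D^s$, where $D^s=\operatorname{diag}(e^{is\alpha_j})$. Then $\rho'(0)=R$ and $(1\oplus M_e)\rho'(s)=\rho'(s+1)$.

Lift $\rho$ and $\rho'$, with a common initial point, to the universal cover of the Lagrangian Grassmannian. Lift $1\oplus E$ to a path $\tilde E$ in the universal cover of the symplectic group. Let $T$ be the deck transformation that raises $\arg\det W$ by $2\pi$. By continuity there is one integer $m$ with $\tilde E(1)\tilde\rho'(s)=T^m\tilde\rho'(s+1)$ for all $s$. Since $T$ commutes with $\tilde E(1)$ and $\tilde E(n)=\tilde E(1)^n$, we get $\tilde\rho(n)=T^{nm}\tilde\rho'(n)$. By (7), the indices of $\rho$ and $\rho'$ on $[0,n]$ differ by $nm$.

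Because $\Lambda\cap K=0$, reduction maps $\rho'(s)\cap\Lambda$ isomorphically onto $\operatorname{Gr}D^s\cap\Lambda_0$. Both crossing forms equal $\sum\alpha_j|x_j|^2$, which is positive definite. By (e), the two paths have the same index.

Let $\Sigma$ exchange the two copies of $\mathbb C^p$. Then $W(\operatorname{Gr}D^s)=Z^s\Sigma$, and (2) says that $S=\Sigma W(\Lambda_0)^{-1}$. Hence (7) gives
$$[\rho|_{[0,n]}:\Lambda]=n\Big(m+\sum_j\frac{\alpha_j}\pi\Big)+\eta(Z^nS)-\eta(S).$$

It remains to control $\varepsilon_n$. The powers of $M_e$ lie in a compact group, so
$$\|W(\Gamma(n,t))-W(\rho(n))\|\le C_1\delta_n\qquad(t\ge n).$$
By (7), $\varepsilon_n$ is bounded, and therefore $m+\sum\alpha_j/\pi=\bar\mu$. By (c), $\varepsilon_n=0$ if $X=0$, or if the spectrum of $U_n=W(\rho(n))W(\Lambda)^{-1}$ is farther than $C_1\delta_n$ from 1.

For orthonormal real bases $e_i$ of $\rho(n)$ and $e'_j$ of $\Lambda$,
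$$|\det(1-U_n)|=2^{2d}|\det\Omega(e_i,e'_j)|.$$
Choose instead bases that begin with bases of $K$ and of $\Lambda\cap K^\perp$. They can be taken continuous in $D^n$, which ranges over a compact torus, so the determinant changes by a factor bounded above and below.

The matrix of $\Omega$ now splits into blocks, one of which is zero. Its determinant is the product of two others: the fixed non-degenerate pairing of $K$ with $\Lambda/(\Lambda\cap K^\perp)$, and the pairing of $\operatorname{Gr}D^n$ with $\Lambda_0$. Thus $|\det(1-U_n)|\ge c\,|\det(1-Z^nS)|$ for some $c>0$. Each eigenvalue of $1-U_n$ has modulus at most 2, so $\varepsilon_n=0$ when $|\det(1-Z^nS)|>C\delta_n$. This proves (3).

The subspace $K$ is isotropic, so almost every $\Lambda$ meets it trivially. The invariant probability measure on Lagrangians is preserved by the maps $W(\Lambda)\mapsto e^{i\varphi}W(\Lambda)$. Hence the probability that $U_n$ has an eigenvalue within $C_1\delta_n$ of 1 is $O(\delta_n)$.

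For regular $M$ the Borel–Cantelli lemma applies. Otherwise $\sum_{n\ge2}\delta_n/\log^2n<\infty$, so the sum of $1/\log^2n$ over the exceptional $n\ge2$ is almost surely finite. This gives the bound $O(\log^2N)$ and completes Theorem 1.

We record four consequences of this proof.

*The periodic case.* For regular $M$ the second summand in (9) is the graph, over $K$, of a quadratic form that changes sign under $y\mapsto-y$. By (d), the first side of the deformation has index zero relative to $\Delta$. Then (8) gives the explicit value
$$\kappa=\tfrac12\tau(\Delta,\Lambda,R).$$
For $\Lambda=\Delta$ this is zero, and $\varepsilon_n=0$ for all $n$ by (c). We recover $\mu_n=nm+2\sum\langle n\alpha_j/2\pi\rangle$, which is (1) with $m=q+2k$.

*Separated conditions.* For $\Lambda=L_0\times L_1$, (2) gives $S=\begin{pmatrix}0&W_1^{-1}\\ W_0&0\end{pmatrix}$. The eigenvalues of $Z^nS$ are the two square roots of each eigenvalue of $D^nW_1^{-1}D^nW_0$. Since $\sigma(\varphi)+\sigma(\varphi+\pi)=\sigma(2\varphi)$, (4) follows.

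*Conjugate points.* With positive kinetic energy and $\Lambda=\mathbb R^d\times\mathbb R^d$, the hypothesis $\Lambda\cap K=0$ holds for all but finitely many starting points on the orbit. Indeed, moving the starting point by $t$ replaces $K_i$ by $V(t)K_i$. For a Lagrangian $L\supset K_i$, the path $V(t)L$ has positive definite crossing forms with $\mathbb R^d$, so its crossings are isolated.

*Several repetition numbers.* Let $V=\bigoplus V_i$, with $V_i$ running for a time $n_i$. Deforming each summand separately gives (3) with $\sum n_i\bar\mu_i$, $\bigoplus D_i^{n_i}$ and $\max\delta_{n_i}$ in place of $n\bar\mu$, $D^n$ and $\delta_n$.

Take the cyclic condition $x_{i+1}=G_iy_i$ with fixed symplectic $G_i$. Up to a constant, the result is then the periodic index of an orbit with monodromy $G_rM_r^{n_r}\cdots G_1M_1^{n_1}$. Indeed, the direct sum and the product have the same crossing spaces, and both crossing forms equal $\sum\omega(y_i,\dot y_i)$ with the $x_i$ held fixed. So (e) applies after a perturbation with fixed ends.

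**The second step** is the proof of Theorem 2. The polynomial $P$ has no zeros in the open unit polydisc, and $P(0)=1$. Its zero set on the torus $|z_j|=1$ is therefore closed and of measure zero. The points $(e^{in\alpha_j})_j$ are equidistributed on the torus, so (3) fails only on a set of density zero.

Let $g(z)=\eta(\operatorname{diag}(z,z)S)$, a Riemann integrable function on the torus, and expand $\log P=\sum_{\mathbf a\ne0}c_{\mathbf a}z^{\mathbf a}$. Since $\sigma(\varphi)=-\pi^{-1}\operatorname{Im}\log(1-e^{i\varphi})$, the functions $-\pi^{-1}\operatorname{Im}\log P(rz)$ tend to $g$ boundedly and almost everywhere as $r\uparrow1$. Hence $g$ has mean zero, and its Fourier coefficient at $\mathbf a\in\mathbb N^p\setminus\{0\}$ is $-c_{\mathbf a}/2\pi i$. By equidistribution, $\nu_n-n\bar\mu$ has mean $\kappa-\eta(S)$, and
$$\lim_{N\to\infty}\frac1N\sum_{n\le N}(\nu_n-n\bar\mu)\,e^{-in\,\mathbf a\cdot\alpha}=-\frac{c_{\mathbf a}}{2\pi i}.$$

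Suppose that there is an integer-part formula. The frequencies of the fractional part of $nx+y$ lie in the cyclic group generated by $2\pi x$ modulo $2\pi$. The map $\mathbf a\mapsto\mathbf a\cdot\alpha$ modulo $2\pi$ is injective. So the exponents with $c_{\mathbf a}\ne0$ lie on finitely many rays, through primitive vectors $\mathbf a_1,\dots,\mathbf a_r$.

Let $Q$ be an irreducible factor of $P$ with $Q(0)=1$, and assume that its exponents do not lie on a single one of these rays. For each $i$ choose a derivation $\partial_i=\sum_lb_{il}z_l\,\partial/\partial z_l$ with $\partial_iz^{\mathbf a_i}=0$ and $\partial_iQ\ne0$. The polynomial $\partial_iQ$ has no constant term and has degree at most $\deg Q$, so $Q$ does not divide it.

Consequently $\partial_r\log P$ has a simple pole along $Q=0$, and each further $\partial_i$ raises the order of the pole by one. But $\partial_1\cdots\partial_r\log P=0$, a contradiction. Thus $Q$ is a polynomial in one monomial $z^{\mathbf a_i}$. Being irreducible, it is a binomial.

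Conversely, let $P=\prod(1-cz^{\mathbf a})$. Each $|c|\le1$, and the product of the $|c|$ is $|\det S|=1$. So every $c$ has the form $e^{i\psi}$. Outside a set of density zero, $\eta(Z^nS)=\sum\sigma(n\,\mathbf a\cdot\alpha+\psi)$, and (3) is an integer-part formula.

For an example, take $V(t)=D^t$ on $\mathbb C^2$ and $\Lambda=L\times L$, with
$$W(L)=\begin{pmatrix}\cos\chi&i\sin\chi\\ i\sin\chi&\cos\chi\end{pmatrix}.$$
After a unitary change of coordinates, this is the count of conjugate points for a positive definite Hamiltonian. We find
$$P=1-\cos^2\!\chi\,(z_1^2+z_2^2)-2\sin^2\!\chi\;z_1z_2+z_1^2z_2^2 .$$
For $0<\chi<\pi/2$ the roots of $P(z_1,0)$ lie off the unit circle, so $P$ is not a product of such binomials. This proves Theorem 2.

Eigenphase counting as in (3) is familiar from quantum graphs [16]. The distinction between binomial and other factors also appears in the theory of crystalline measures [17].

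**The third step** treats arbitrary $\Lambda$. This time we deform the diagonal of $\Gamma$ onto the sides $t=0$ and $s=n$, and change the reference Lagrangian by (8).

On the first side we use $\Delta$ as reference and apply the periodic case to $E$. On the second we use $\operatorname{Gr}M_e^n$. By (b), the index there is that of $\operatorname{Gr}e^{tX}$, $0\le t\le n$, relative to $\Delta$. It does not depend on $n\ge1$, because $\ker(e^{tX}-1)=\ker X$ for $t>0$. Hence, for some $m'\in\mathbb Z$ and $\kappa'\in\frac12\mathbb Z$,
$$\nu_n=nm'+2\sum_{j=1}^d\Big\langle\frac{n\theta_j}{2\pi}\Big\rangle+\kappa'+\tfrac12\tau(\Delta,\Lambda,\operatorname{Gr}M_e^n)+\tfrac12\tau(\operatorname{Gr}M_e^n,\Lambda,\operatorname{Gr}M^n).\tag{11}$$

Let $\mathcal E$ be the ring of exponential polynomials whose bases $\lambda_i$ lie in the group generated by the eigenvalues of $M$ and their moduli. Each $\tau$ in (11) is the signature of a symmetric matrix over $\mathcal E$.

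Such a signature is an integer combination of sequences $\operatorname{sgn}u$ with $u\in\mathcal E$. The argument is modelled on [18]. These combinations form a ring, which contains the indicator $1-\operatorname{sgn}u^2$ of the zero set of any $u\in\mathcal E$.

Given a form $Q$, list its values $h_1,h_2,\dots$ on the basis vectors and their pairwise sums. Where all of them vanish, $Q=0$. Where $h_l\ne0$, completing the square gives
$$\operatorname{sign}Q=\operatorname{sgn}h_l\,(1+\operatorname{sign}Q_l),$$
with $Q_l$ a smaller matrix over $\mathcal E$. Split according to the first non-zero $h_l$ and use induction on the size.

The remaining terms of (11) are combined by the identities
$$\langle x\rangle+\langle y\rangle=\langle x+y\rangle+\tfrac12\operatorname{sgn}\big(\sin2\pi x+\sin2\pi y-\sin2\pi(x+y)\big),$$
$$\langle x\rangle=\lfloor x\rfloor+\tfrac12\operatorname{sgn}(1-\cos2\pi x).$$
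Both are periodic in each variable and are checked directly on $[0,1)$. This proves (5), with $u_j\in\mathcal E$.

For the converse, note that index sequences add under direct sums. The flow $e^{i\pi xt}$ on $\mathbb C$ with $\Lambda=\mathbb R\times\mathbb R$ gives $\langle nx\rangle$. It therefore suffices to realize $\frac12\operatorname{sgn}u(n)$ for an arbitrary exponential polynomial $u$.

For a real matrix $B$ with $\det B>0$, choose a smooth path of invertible matrices with $B(0)=1$ and $B(t+1)=B\,B(t)$. Put
$$V(t)(x+ix')=B(t)^{-1}x+iB(t)^Tx'.$$
This flow takes the graph $L_0$ of a symmetric matrix $A$ to the graph of $A(t)=B(t)^TAB(t)$.

Let $L_1=\mathbb Rw\oplus iw^\perp$. A path of shears preserving $L_1$ removes all of $A(t)$ except its component $w\cdot A(t)w$. By (b), (d) and (f), the condition $\Lambda=L_0\times L_1$ gives
$$\nu_n=\tfrac12\operatorname{sgn}\big(w\cdot A(n)w\big)-\tfrac12\operatorname{sgn}(w\cdot Aw).\tag{12}$$

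Write $u(n)=a\cdot F^nv$ with $F$ real and invertible. Take $B=F\oplus1\oplus(\pm1)$ and $w=(v,1,0)$, and let $A$ be the form $(x,\xi,\xi')\mapsto\xi\,a\cdot x$. Then (12) equals $\frac12\operatorname{sgn}u(n)-\frac12\operatorname{sgn}u(0)$. The choices $u(n)=\pm n$ supply the missing constant.

Now let $u$ be integer-valued, and write $y_n=n(1-2u(n))=a\cdot F^nv$ with rational $a,F,v$. Then $y_0=0$, and for $n\ge1$ the number $y_n$ is a non-zero integer that is negative exactly when $u(n)>0$. Choose a rational $\lambda\in(0,1)$ with $\lambda^n|y_{-n}|<1$ for all $n\ge1$. Take
$$B=F\oplus\lambda F^{-T}\oplus1,\qquad A(x,x',\xi)=x'\cdot x+\xi\,(a\cdot x+x'\cdot v),$$
and $\Lambda=L_0\times L_0$. The form $A(n)-A$ equals
$$(\lambda^n-1)\,x'\cdot x+\xi\big(a\cdot(F^n-1)x+x'\cdot(\lambda^nF^{-n}-1)v\big).$$
Shifting $x$ and $x'$ by multiples of $\xi$, and using $y_0=0$, turns it into
$$(\lambda^n-1)\,x'\cdot x+\xi^2\,\frac{y_n+\lambda^ny_{-n}}{\lambda^n-1}.$$
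This form is non-degenerate, and (d) gives $\nu_n=\mathbf 1_{u(n)>0}-\frac12$.

Conjugate by a rational shear that takes $L_0$ to $\mathbb R^d$, and multiply $V(t)$ by $e^{2\pi ijt}$ for a large integer $j$. The Hamiltonian becomes positive definite, $M$ stays rational, and $\nu_n$ increases by $2djn$. This completes Theorem 3.

Formula (12) also shows that loxodromic angles matter. Let $B$ be $e^\beta$ times the plane rotation by $\theta$, with $\beta>0$, and take $A=\operatorname{diag}(1,-1)$ and $w=(1,0)$. Then $M$ has no eigenvalue on the unit circle, yet
$$\nu_n=\tfrac12\operatorname{sgn}\cos2n\theta-\tfrac12 .$$

To prove Theorem 4 we extract dominant terms, as Bell and Gerhold did for a single recurrence [19]. Let $G$ be the closure of $\{n\theta\}$ in $(\mathbb R/2\pi\mathbb Z)^d$. The integers $n$ for which $n\theta$ lies in a given component of $G$ form a residue class.

Each $u_j$ in (5) is a finite sum of terms $\varrho^nn^lf(n\theta)$, with $\varrho>0$ and $f$ a real trigonometric polynomial. On each component, take the lexicographically largest $(\varrho,l)$ whose $f$ does not vanish identically there, and let $f_j$ equal that $f$. If there is none, set $f_j=0$ on the component. Indicators of components are trigonometric polynomials on $G$, so $f_j$ is one as well.

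On a component where $f_j\not\equiv0$,
$$\varrho^{-n}n^{-l}u_j(n)=f_j(n\theta)+o(1).$$
For every $\epsilon>0$, the signs of $u_j(n)$ and $f_j(n\theta)$ therefore agree for all large $n$ with $|f_j(n\theta)|>\epsilon$. The rotation on $G$ is uniquely ergodic. So the upper Banach density of the remaining $n$ is at most the Haar measure of $\{|f_j|\le\epsilon\}$ in that component. Since $f_j$ is analytic, this measure tends to zero with $\epsilon$, and (6) follows.

In the algebraic diagonalizable case no powers of $n$ occur, so the $o(1)$ term is exponentially small. On each residue class, $f_j(n\theta)$ is a power sum with algebraic coefficients and unimodular algebraic bases. No quotient of two distinct bases is a root of unity, because the component is connected.

By the theorem of Evertse and of van der Poorten and Schlickewei [20], a non-zero sum of this kind exceeds $e^{-\epsilon n}$ in modulus for every $\epsilon>0$ and all large $n$. The exceptional set is therefore finite. This argument gives no effective bound for it.

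Finally, choose an irrational $x$ so well approximated by rationals that $u(n)=\sin^2\pi nx-4^{-n}$ is negative infinitely often. The construction (12) gives a diagonalizable $M$ for which $G$ is a circle and $\nu_n=\frac12+\frac12\operatorname{sgn}u(n)$. Here $\bar\mu=0$, and $\nu_n=1$ outside a set of density zero.

The right side of (6) is a step function on the circle. It must therefore equal 1 for all but finitely many $n$, whereas $\nu_n=0$ infinitely often. This completes Theorem 4.

In conclusion, the repetition formula extends from periodic boundary conditions to all Lagrangian ones. When $\Lambda\cap K=0$, the unstable directions contribute only a linear and a constant term, and the elliptic modes are coupled by the unitary matrix $S$. Sugita's formula is the case $S=1$, and for rationally independent angles an integer-part formula survives exactly when $P$ splits into binomials. Without transversality the possible index sequences are exactly those of (5), and they are quasi-periodic up to a linear term and a sparse set of exceptions. Table 1 collects the cases.

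| Monodromy $M$ | Boundary condition | Formula | Exceptional $n$ |
|---|---|---|---|
| $X=0$ | any | (3) | none |
| no eigenvalue on the unit circle | $\Lambda\cap K=0$ | $n\bar\mu+\kappa$ | finitely many |
| regular | almost every | (3) | finitely many |
| any | almost every | (3) | $O(\log^2N)$ up to $N$ |
| $\pi,\alpha_j$ rationally independent | $\Lambda\cap K=0$ | (3) | density zero |
| algebraic, diagonalizable | any algebraic | (6) | finitely many |
| any | any | (6) | Banach density zero |
| any | any | (5) | none |

*Table 1. Repetition formulas and the values of $n$ for which they may fail.*
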